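\documentclass[preprint,aps,showkeys]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Lorentz violation and ghost-free gravity at arbitrary derivative order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the general gauge-invariant quadratic Lagrangian in which the Einstein-Hilbert term is accompanied by finitely many higher-derivative terms with arbitrary constant background tensors, CPT even or odd. By following the signature of the wave operator, we show that a model without ghosts and tachyons in one frame has at most three modes, and that its propagator cannot fall off with frequency faster than Einstein's. If these conditions hold in an open set of frames, and the falloff is no worse than Einstein's, the only possible higher-derivative term is a single square, $(\tau^{abcd}R_{abcd})^2$. Necessary and sufficient conditions on $\tau$ are obtained, and they leave an open twenty-parameter family of models. If consistency is required in every frame, the dispersion relation must be Lorentz invariant, and the family reduces to $R+R^2$ gravity.
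\end{abstract}

\keywords{Lorentz Breaking, Higher-Derivative Gravity, Unitarity}
\maketitle

\section{Introduction}

Curvature-squared terms make the Einstein-Hilbert (EH) theory renormalizable, at the price of a massive spin-2 ghost \cite{stelle}. Further derivatives do not help, because the residues of successive poles in a given spin sector alternate in sign \cite{asorey}. Among the Lorentz-invariant polynomial extensions of the quadratic Lagrangian, only $R+R^2$ gravity \cite{staro} is free of ghosts and tachyons, and it is not renormalizable.

This reasoning rests on the decomposition into spins, which is lost when Lorentz symmetry is broken. With a preferred foliation, one can indeed raise the order of the spatial derivatives without adding time derivatives. This is done in Ho\v{r}ava gravity \cite{horava} and in the ghost-free Weyl model of Deruelle, Sasaki, Sendouda and Youssef \cite{deruelle}.

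The Standard-Model Extension (SME) \cite{sme} describes Lorentz violation (LV) by background tensors, with no frame singled out for quantization. Stability and causality are then examined in a whole range of frames \cite{lehnert}. Kosteleck\'y and Mewes have listed all operators of its linearized gravity sector and constructed the exact dispersion relation \cite{km16,km18}. The gauge-invariant list contains 60 coefficients with three derivatives and 189 with four. Recent work bounds the latter with gravitational waves, and points to their unitarity and stability as a subject for further study \cite{lopez}.

Spectral analyses are available for particular backgrounds. Chern-Simons and Ricci-Cotton terms built from one vector were treated in Ref.~\cite{dias}. Closest to the present work, Hernaski and Belich \cite{hb} considered one CPT-even Riemann-squared term, also built from one vector. They found that it must be switched off, together with $R_{ab}R^{ab}$. Related questions arise for covariant theories on anisotropic backgrounds, where extra modes are detected through the Hessian of the Lagrangian in the accelerations \cite{crisostomi,pastor}. To our knowledge, the consistent models have not been determined for general background tensors, even at four derivatives.

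Our purpose is to treat arbitrary background tensors and any finite number of derivatives at once. We use no spin basis and count instead the negative eigenvalues of the wave operator. Consistency in one frame then allows at most one mode besides the two gravitons, and forbids an improved falloff in frequency. Consistency in an open set of frames, however small, restricts the dispersion relation to degree six. If the propagator is also no worse than Einstein's at high frequency, we find all the consistent models. Most of them violate Lorentz symmetry, so the conclusion of Ref.~\cite{hb} does not extend to all curvature-squared terms. Finally, consistency in every frame forces a Lorentz-invariant spectrum. As in Ref.~\cite{hb}, we work at the quadratic level and leave out the fluctuations of the background tensors.

The plan is the following. Section \ref{model} fixes the class of Lagrangians, and Sec.~\ref{prop} sets up the propagator. The modes are counted in Sec.~\ref{count}. The Lagrangian is determined in Secs.~\ref{lagr} and \ref{odd}, and the surviving models are studied in Sec.~\ref{surv}. Section \ref{concl} discusses the role of each assumption.

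\section{Gravitation with arbitrary higher derivatives and background tensors \label{model}}

We write $g_{ab}=\eta_{ab}+h_{ab}$, with $\eta={\rm diag}(1,-1,-1,-1)$, and consider
\begin{equation}
\mathcal L=\frac12h_{ab}\,\mathcal O^{ab;cd}(i\partial)\,h_{cd},\qquad
\mathcal O=\mathcal E+\mathcal O_3+\dots+\mathcal O_N,\qquad p_a\mathcal O^{ab;cd}(p)=0. \label{L}
\end{equation}
The last equation expresses invariance under $h_{ab}\to h_{ab}+\partial_a\xi_b+\partial_b\xi_a$. The EH operator, with a positive Newton constant absorbed in the field, is
\begin{equation}
\mathcal E^{ab;cd}=p^2\left[\tfrac12(\theta^{ac}\theta^{bd}+\theta^{ad}\theta^{bc})-\theta^{ab}\theta^{cd}\right],\qquad
\theta^{ab}=\eta^{ab}-\frac{p^ap^b}{p^2}. \label{E}
\end{equation}
Gauge-invariant LV at two derivatives only changes the constant metric in this operator \cite{reall}. We assume that metric to be Lorentzian and call it $\eta$.

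Each $\mathcal O_r$ is a homogeneous polynomial of degree $r$ in $p$, whose constant coefficients need not be small. It is real and symmetric for even $r$ (CPT even), and imaginary and antisymmetric for odd $r$ (CPT odd). Thus $\mathcal O(p)$ is Hermitian for real $p$, and $\mathcal O(-p)=\mathcal O(p)^T$. The class contains every finite combination of the nonminimal gauge-invariant operators of Refs.~\cite{km16,km18}.

For a symmetric tensor $S^{ab}$ we write $S\cdot h=S^{ab}h_{ab}$ and $S(x,y)=S^{ab}x_ay_b$. We shall need two standard facts about homogeneous polynomial tensors $S^{ab}(p)$ that are symmetric and conserved, $p_aS^{ab}=0$. Both hold in any dimension. First, there are no nonzero ones of degree 0 or 1. For degree 1, the coefficient $S^{ab,c}$ would be symmetric in $ab$ and antisymmetric in $ac$, and hence zero. Second, those of degree 2, $S^{ab}=S^{ab,cd}p_cp_d$, have the form
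\begin{equation}
S^{ab}(p)=\tau^{acbd}p_cp_d, \label{S}
\end{equation}
where $\tau^{acbd}=\frac23(S^{ab,cd}-S^{ad,cb})$ has the symmetries of the Riemann tensor (see Sec.~2.4 of Ref.~\cite{reall}). In terms of the linearized curvature, $S\cdot h=\frac12\tau^{abcd}R_{abcd}$.

\subsection{Constructing the propagator \label{prop}}

A frame is specified by a unit timelike covector $n$. In it, $n=(1,\vec0)$ and $p_a=(\omega,\vec k)$. For $\omega\neq0$ we may choose the gauge $h_{0a}=0$, which leaves the $6\times6$ spatial block $K(\omega,\vec k)$ of $\mathcal O$. The spatial components of a conserved source are arbitrary, and the saturated propagator is
\begin{equation}
\Pi=iJ^\dagger K^{-1}J.
\end{equation}
For $p_3\neq0$ we may use instead the gauge $h_{3a}=0$. Its block $\tilde K$ remains valid at $\omega=0$. For $\omega\neq0$ the two blocks are congruent through an invertible matrix analytic in $\omega$, so they give the same orders of poles and signs of residues.

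For the EH operator, the exchange between two conserved sources is $i\langle J,J'\rangle/p^2$, where
\begin{equation}
\langle J,J'\rangle=J^{*ab}J'_{ab}-\tfrac12J^{*a}{}_aJ'^{\,b}{}_b.
\end{equation}
The poles in the general case are governed by the observer scalar
\begin{equation}
\Delta(p)=(p^2)^2\det(\mathcal E^{-1}\mathcal O), \label{Delta}
\end{equation}
where the determinant is taken on the six-dimensional space of fields modulo gauge transformations. Since $\det\theta^{ij}=-\omega^2/p^2$, the spatial block of $\mathcal E$ has determinant $-2(p^2)^6(\det\theta^{ij})^4=-2\omega^8(p^2)^2$. The same computation applies in the other gauge, and so
\begin{equation}
\det K=-2\omega^8\Delta,\qquad \det\tilde K=-2p_3^8\,\Delta. \label{dets}
\end{equation}
Both determinants are polynomials, and hence so is $\Delta$. It is the dispersion polynomial of Ref.~\cite{km18}. It is even in $p$, and its lowest term is $(p^2)^2$:
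\begin{equation}
\Delta=(p^2)^2+\Delta_6+\Delta_8+\cdots,\qquad \deg\Delta_r=r.
\end{equation}

Two signatures will control the analysis. At $\vec k=0$ we have
\begin{equation}
K=\omega^2P(\omega),\qquad P=D+\omega\,\mathcal O_3(n)+\omega^2\mathcal O_4(n)+\cdots, \label{P}
\end{equation}
where $h^\dagger Dh=h_{ij}^*h_{ij}-|h_{ii}|^2$ is the DeWitt form. It has five positive eigenvalues and \emph{one} negative. By gauge invariance, $\mathcal O_r(n)$ has only spatial components.

At $p=(0,0,0,k)$, on the other hand, Eq.~(\ref{E}) gives for real $h$
\begin{equation}
h\,\mathcal Eh=k^2\left[2h_{0A}h_{0A}-\hat h_{AB}\hat h_{AB}+\tfrac12(h_{AA})^2-2h_{00}h_{AA}\right]. \label{static}
\end{equation}
Here $A,B=1,2$, and $\hat h_{AB}$ is the traceless part of $h_{AB}$. This form has three positive eigenvalues and \emph{three} negative.

\subsection{Counting the propagating modes \label{count}}

We call a model \emph{consistent in a frame} if the following conditions for the absence of tachyons and ghosts hold there for every real $\vec k$:
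\begin{itemize}
\item[(T)] All roots $\omega$ of $\Delta(\omega,\vec k)$ are real, and $\Delta(0,\vec k)\neq0$ if $\vec k\neq0$.
\item[(G)] At each positive root, $K^{-1}$ has a simple pole with a positive-semidefinite residue.
\end{itemize}
The negative roots at $\vec k$ correspond to the positive roots at $-\vec k$. Reference \cite{hb} also requires $p^2\geq0$ on shell. We do not assume this, and we describe its effect in Sec.~\ref{surv}.

We use Rellich's theorem \cite{kato}: a Hermitian matrix that depends analytically on a real variable has analytic eigenvalues $\lambda_j$ and analytic orthonormal eigenvectors $v_j$. Its inverse is $\sum_jv_jv_j^\dagger/\lambda_j$. Condition (G) therefore holds exactly when
\begin{equation}
\lambda_j'(\omega)>0\quad\text{whenever}\quad\lambda_j(\omega)=0,\ \ \omega>0. \label{cross}
\end{equation}
The multiplicity of a root then equals the number of eigenvalues that cross zero there, which is the number of modes. As $\omega$ increases, each mode turns one negative eigenvalue into a positive one, and no eigenvalue can turn back. This is the familiar sign characteristic of Hermitian matrix polynomials \cite{glr}. Here it takes the place of the alternation of residues in a spin sector.

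Take $\vec k=(0,0,k)$ with $k>0$. By (T) and Eq.~(\ref{dets}), $\tilde K$ is nonsingular at $\omega=0$ for every such $k$. Its signature is thus independent of $k$, and the limit $k\to0$ shows that it is that of Eq.~(\ref{static}). Only three crossings are available.

At $\vec k=0$ we start from $P(0)=D$, and only one crossing is available. Either $\det P$ is constant, or it has just two simple roots $\pm m$, in which case
\begin{equation}
P(\omega)\ \text{is positive definite for}\ |\omega|>m. \label{Ppos}
\end{equation}
For a real constant source, $J^TK^{-1}J$ is even in $\omega$, and its partial fractions are
\begin{equation}
J^TK^{-1}(\omega,\vec0)J=\frac{\langle J,J\rangle}{\omega^2}+\frac{r}{\omega^2-m^2}+\text{polynomial},\qquad r\geq0.
\end{equation}
For any nonzero traceless $J$, it follows that
\begin{equation}
\lim_{\omega\to\infty}\omega^2\,|\Pi(\omega,\vec0)|\geq\langle J,J\rangle>0, \label{UV}
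\end{equation}
where the limit may be infinite. This last step is the usual K\"all\'en-Lehmann argument. We have reached our first result.

\emph{A model consistent in a single frame has at most three positive-frequency modes for each $\vec k\neq0$, and at most one at $\vec k=0$. Its propagator obeys the lower bound (\ref{UV}), which the EH model saturates.}

Suppose from now on that the model is consistent for all $n$ in a nonempty open set $U$ of frames. For each of them,
\begin{equation}
\det P=-2\left[1+\omega^2\Delta_6(n)+\omega^4\Delta_8(n)+\cdots\right]
\end{equation}
has at most two roots, both real. A homogeneous polynomial that vanishes on $U$ vanishes identically, so
\begin{equation}
\Delta=(p^2)^2+\Delta_6(p),\qquad \Delta_6(n)\leq0\quad(n\in U). \label{sextic}
\end{equation}
If $\Delta_6\equiv0$, the dispersion relation is exactly Einstein's. Otherwise there is a third mode, with rest energy given by $m^2=-1/\Delta_6(n)$ wherever $\Delta_6(n)\neq0$.

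Assume $\Delta_6\not\equiv0$, and let $\Sigma$ be the open cone of nonzero momenta that have zero frequency in some frame of $U$. By (T), $\Delta$ has no zeros on $\Sigma$. Scaling $p$ in Eq.~(\ref{sextic}) then gives $\Delta_6\geq0$ there.

This inequality is in fact strict. Take any real covector $k$ and any $n\in U$ with $\Delta_6(n)\neq0$. As $t\to\infty$,
\begin{equation}
t^{-6}\Delta\big(t(\omega n+k)\big)\longrightarrow\Delta_6(\omega n+k). \label{limit}
\end{equation}
The sextics in $\omega$ on the left have a fixed leading coefficient and, by (T), only real roots. The roots on the right are limits of these, so they too are real. If $\Delta_6(k)=0$ for some $k\in\Sigma$, a root on the left would tend to zero, and would give a zero of $\Delta$ in $\Sigma$. Therefore
\begin{equation}
\Delta_6(k)>0\quad(k\in\Sigma). \label{strict}
\end{equation}

Consider in particular the case where $U$ contains every frame, so that $\Sigma$ contains every spacelike momentum. Let $\ell$ be null, and let $k$ be spacelike and orthogonal to $\ell$. The polynomial $\Delta_6(\ell+yk)$ has degree six in $y$. Its roots are real, because we may approximate $\ell$ by timelike covectors and use Eq.~(\ref{limit}). For real $y\neq0$, however, $\ell+yk$ is spacelike and cannot be a root. Hence
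\begin{equation}
\Delta_6(\ell+yk)=y^6\Delta_6(k).
\end{equation}
Thus $\Delta_6$ vanishes on the light cone and is divisible by $p^2$. Since $(\ell+yk)^2=y^2k^2$, the same is true of the quotient, and then of the next quotient. So $\Delta_6$ is a multiple of $(p^2)^3$, and our second result follows.

\emph{A model consistent in an open set of frames has a dispersion polynomial of the form (\ref{sextic}). In particular, any modification of the graviton dispersion requires a third mode. If the model is consistent in every frame, then}
\begin{equation}
\Delta=(p^2)^2\left(1-\frac{p^2}{m^2}\right),\qquad 0<m^2\leq\infty. \label{LI}
\end{equation}

This already contains the conclusion of Ref.~\cite{hb}. In that work $\alpha$, $\beta$ and $\kappa$ multiply $R$, $R_{ab}R^{ab}$ and the LV term built from $b^a$. Its spin matrix shows that $\Delta/(p^2)^2$ contains the square of $\alpha+\beta p^2+\kappa[(b\cdot p)^2-b^2p^2/2]$. For $b\neq0$, Eq.~(\ref{sextic}) then forces $\kappa=\beta=0$.

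\subsection{Determining the Lagrangian \label{lagr}}

The spectrum alone cannot fix the Lagrangian, since field redefinitions with derivatives can preserve it while making the propagator grow. We therefore add the requirement that the propagator be no worse than Einstein's:
\begin{itemize}
\item[(F)] In the frames of $U$, $K^{-1}(\omega,\vec0)=O(\omega^{-2})$ as $\omega\to\infty$.
\end{itemize}
Any model that improves on the EH propagator meets this condition. It says that the rational matrix $P^{-1}$ has a finite limit at infinity.

If $\Delta_6\equiv0$, then $\det P$ is constant, and $P^{-1}$ is a bounded polynomial. Hence $P=D$ for all $n\in U$, and $\mathcal O=\mathcal E$.

Otherwise, we shrink $U$ so that $\Delta_6(n)<0$ on it, and write
\begin{equation}
P=(\det P)\,{\rm adj}(P^{-1})=-2\left[1+\omega^2\Delta_6(n)\right]{\rm adj}(P^{-1}).
\end{equation}
The right-hand side is $O(\omega^2)$. So $\mathcal O_r$ vanishes on $U$, and hence identically, for all $r>4$. Moreover, $\mathcal O_4(n)$ is proportional to the adjugate of the singular matrix $P^{-1}(\infty)$, and has rank at most one.

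For a nonzero complex $h$ in the kernel of $\mathcal O_4(n)$, the function $h^\dagger Ph$ has degree at most one in $\omega$. By Eq.~(\ref{Ppos}) it is positive at both ends of the real axis. Thus
\begin{equation}
h^\dagger\mathcal O_3(n)h=0,\qquad h^\dagger Dh>0. \label{kernel}
\end{equation}
Since $D$ is indefinite, $\mathcal O_4(n)\neq0$. Equation (\ref{Ppos}) also shows that $\mathcal O_4(n)$ is positive semidefinite.

For a pure curvature-squared model, $\mathcal O=\mathcal E+\mathcal O_4$, with $\Delta_6\not\equiv0$, condition (F) is not needed to reach this point. Indeed, Eq.~(\ref{kernel}) used only Eq.~(\ref{Ppos}). It implies that the degree of $\det(D+\omega^2\mathcal O_4(n))$ is twice the rank of $\mathcal O_4(n)$, so the rank is again one.

All $2\times2$ minors of $\mathcal O_4(p)$ vanish on $U$, and hence identically. Let $S(p)$ be a nonzero column divided by the greatest common divisor of its entries. By unique factorization, every column is a polynomial multiple of $S$. Symmetry then gives $\mathcal O_4=f\,S\otimes S$, with a polynomial $f$ and $\deg f+2\deg S=4$. Gauge invariance makes $S$ conserved, so its degree cannot be 0 or 1. Thus $S$ has the form (\ref{S}), and $f$ is a positive constant, which we absorb:
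\begin{equation}
\mathcal O=\mathcal E+iA+S\otimes S,\qquad iA=\mathcal O_3. \label{almost}
\end{equation}

Equation (\ref{kernel}) has two further consequences. For a real spatial $x\neq0$, the field $h_{ij}=x_ix_j$ is null for $D$, so it cannot lie in the kernel. Therefore $S^{ij}(n)$ is a definite matrix, which we take to be positive. Also, the real two-form $A(n)$ vanishes on the hyperplane $S(n)\cdot h=0$. In terms of the exterior product on the space of fields, this gives
\begin{equation}
S(p)\wedge A(p)=0. \label{wedge}
\end{equation}
This identity is polynomial and holds on $U$, so it holds for all complex $p$.

\subsection{Analysis of the CPT-odd term \label{odd}}

We now show that $A=0$. Equation (\ref{wedge}) implies this except for one special form of $S$, and that form turns out to be unstable.

Let $V$ be a three-dimensional space of covectors, identified with $\mathbb R^3$. For $p,x,y\in V$, define
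\begin{equation}
a(p,x,y)=x_ax_b\,A^{ab;cd}(p)\,y_cy_d.
\end{equation}
By gauge invariance, $a$ is unchanged when a multiple of $p$ is added to $x$ or $y$. By antisymmetry, it then vanishes when $p,x,y$ are linearly dependent. It is thus divisible by $\det(p,x,y)$. The quotient is a symmetric bilinear form in $x$ and $y$, conserved and quadratic in $p$. Using Eq.~(\ref{S}) in three dimensions, we can write
\begin{equation}
a=\det(p,x,y)\,\rho(p\times x,p\times y),\qquad S(p)(x,y)=\sigma(p\times x,p\times y),
\end{equation}
where $\rho$ and $\sigma$ are constant symmetric forms that depend on $V$.

Suppose that $\sigma$ is nondegenerate, and let $l,l'$ be two independent complex null vectors of $\sigma$. Then $\sigma(l,l')\neq0$. Put $p=l\times l'$, and choose $x,y$ with $l=p\times x$ and $l'=p\times y$, so that $\det(p,x,y)\neq0$. Now $S(p)$ is nonzero and annihilates both $x\otimes x$ and $y\otimes y$. Equation (\ref{wedge}) gives $a=0$, that is, $\rho(l,l')=0$. The null vectors other than $l$ span the space, so $\rho(l,\cdot)=0$ for every null $l$, and hence $\rho=0$.

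If $\sigma$ is nondegenerate for one $V$, it is so for a dense set of them. In that case $a$ vanishes for all $p,x,y$, and $A=0$.

It remains to exclude the case where $\sigma$ is degenerate for every $V$. Fix $n\in U$, and choose linear spatial coordinates, not necessarily orthonormal, in which $S^{ij}(n)=\delta^{ij}$. With $\vec e=p_0\vec x-x_0\vec p$ and $\vec f=\vec p\times\vec x$, Eq.~(\ref{S}) reads
\begin{equation}
S(p)(x,x)=|\vec e\,|^2+2\,\vec e\cdot M\vec f+\vec f\cdot H\vec f,
\end{equation}
with constant matrices $M$ and $H=H^T$. Since $\vec e\cdot\vec f=0$, we may take $M$ traceless. For the space $V$ spanned by $n$ and the spatial covectors orthogonal to a given $\vec f$, degeneracy of $\sigma$ means
\begin{equation}
|\vec f|^2\left(|M\vec f|^2-\vec f\cdot H\vec f\right)=(\vec f\cdot M\vec f)^2.
\end{equation}
The irreducible polynomial $|\vec f|^2$ must divide $\vec f\cdot M\vec f$, which therefore vanishes, as $M$ is traceless. It follows that $M\vec f=\vec f\times\vec v$ for some $\vec v$, and that $H=M^TM$. Defining $u^a=(1,\vec v)$ and $\nu=u^ap_a$, we obtain
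\begin{equation}
S(p)(x,x)=\left|\nu\,\vec x-(u^ax_a)\,\vec p\,\right|^2. \label{special}
\end{equation}

Next we find $A$ for this $S$. Take $u$ as the zeroth basis vector, so that $p_0=\nu$ and $S^{ij}=\nu^2\delta^{ij}$. By Eq.~(\ref{wedge}),
\begin{equation}
A^{ij;kl}=\delta^{ij}C^{kl}-C^{ij}\delta^{kl},
\end{equation}
where $C(p)$ is symmetric, traceless and cubic. Gauge invariance fixes the other components: an index $0$ is obtained by contracting a spatial index with $-p_i/\nu$. In particular,
\begin{align}
A^{00;kl}&=\nu^{-2}\left[|\vec p\,|^2C^{kl}-C(\vec p,\vec p)\,\delta^{kl}\right], \label{A2}\\
A^{00;0l}&=-\nu^{-3}\left[|\vec p\,|^2C^{lk}p_k-C(\vec p,\vec p)\,p_l\right]. \label{A3}
\end{align}
Both must be polynomials. The traceless part of Eq.~(\ref{A2}) gives $C=\nu^2C'$, with $C'$ linear. Equation (\ref{A3}) then requires $|\vec p\,|^2C'\vec p=C'(\vec p,\vec p)\,\vec p$ at $\nu=0$. So $C'\vec p=c\,\vec p$ there, for a linear function $c(\vec p)$. The tensor $C'-c\,\delta$ is then conserved and of degree one in three dimensions, and must vanish. Since $C'$ is traceless, it vanishes at $\nu=0$. Hence $C=\nu^3C_0$ with $C_0$ constant, and $A(n)=S(n)\wedge C_0$.

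Choose now a real $p\neq0$ that has both $\nu=0$ and zero frequency in the frame $n$. Adding a multiple of $\delta$ to $C_0$ does not change $A$, so we may arrange that $C_0(p,p)=0$. At $\nu=0$, only the components of $A$ with exactly three zero indices survive. Equations (\ref{special}) and (\ref{A3}) give
\begin{equation}
S(p)=\mu\,u\otimes u,\qquad A(p)=S(p)\wedge B,\qquad B=u\otimes w+w\otimes u,
\end{equation}
with $\mu=S(n)(p,p)>0$ and $w^a=-C_0^{ab}p_b$.

These are tensor equations, so we may return to orthonormal coordinates in the frame $n$. After rotating and rescaling $p$, we have $p=(0,0,0,1)$, $u=(1,\vec u)$ and $w=(0,\vec w)$, with $\vec u$ and $\vec w$ in the $12$ plane. The operator $\mathcal O(p)-\mathcal E(p)$ is built from $S$ and $B$ alone, so Eq.~(\ref{Delta}) reduces to a $2\times2$ determinant:
\begin{equation}
\Delta_6(p)=p^2\langle S,S\rangle-\langle S,S\rangle\langle B,B\rangle+\langle S,B\rangle^2.
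\end{equation}
Here $\langle S,S\rangle=\frac12\mu^2(u^2)^2$, $\langle S,B\rangle=\mu u^2(u\cdot w)$ and $\langle B,B\rangle=2u^2w^2$, so that
\begin{equation}
\Delta_6(p)=\mu^2(u^2)^2\left(|\vec w|^2-\tfrac12-|\vec u\times\vec w|^2\right). \label{D6}
\end{equation}

The absence of ghosts bounds $\vec w$. For $|\omega|>m$, Eq.~(\ref{Ppos}) gives
\begin{equation}
h^\dagger Ph=h^\dagger Dh-|C_0\cdot h|^2+\left|\omega S(n)\cdot h+iC_0\cdot h\right|^2\geq0.
\end{equation}
Take $h_{ij}=p_iw^j+p_jw^i+\zeta p_ip_j$. For every complex $\zeta$, we have $h^\dagger Dh=2|\vec w|^2$ and $C_0\cdot h=-2|\vec w|^2$. Since $\mu\neq0$, we can choose $\zeta$ to cancel the last square. This leaves $|\vec w|^2\leq\frac12$. Equation (\ref{D6}) then gives $\Delta_6(p)\leq0$ at a point of $\Sigma$, contradicting Eq.~(\ref{strict}).

The special case is thus excluded, and $A=0$ in Eq.~(\ref{almost}).

\subsection{Analysis of the surviving models \label{surv}}

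We are left with $\mathcal O=\mathcal E+S\otimes S$, that is,
\begin{equation}
\mathcal L=\mathcal L_{\rm EH}+\frac18\left(\tau^{abcd}R_{abcd}\right)^2. \label{final}
\end{equation}
This rank-one modification can be inverted directly. In terms of the quartic form
\begin{equation}
q(p)=S^{ab}S_{ab}-\tfrac12(S^a{}_a)^2,\qquad S^{ab}=\tau^{acbd}p_cp_d,
\end{equation}
one finds
\begin{equation}
\Delta=p^2(p^2+q),\qquad \Pi=\frac{i}{p^2}\left[\langle J,J\rangle-\frac{|\langle S,J\rangle|^2}{p^2+q}\right]. \label{Pi}
\end{equation}
Since $\Delta_6=p^2q$, Eqs.~(\ref{sextic}) and (\ref{strict}) require that, in some frame,
\begin{equation}
q(1,\vec0)<0,\qquad q(0,\vec k)<0\quad\text{for all}\ \vec k\neq0. \label{crit}
\end{equation}

These inequalities are also sufficient. The matrix $D+\Lambda S(n)\otimes S(n)$ has at least five positive eigenvalues for $\Lambda\geq0$, and its determinant is $-2[1+\Lambda q(n)]$. Its last eigenvalue therefore crosses zero once, with positive slope, and the matrix is positive definite for $\Lambda>-1/q(n)$. Setting $\Lambda=\omega^2$ proves (T) and (G) at $\vec k=0$.

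Now fix $\vec k\neq0$ and $\Lambda>-1/q(n)$, and put $n'=(1,\vec k/\omega)$. For $\omega^2>\Lambda$, the spatial blocks obey
\begin{equation}
\omega^{-2}K(\omega,\vec k)\geq\mathcal E(n')+\Lambda\,S(n')\otimes S(n').
\end{equation}
The right-hand side is positive definite for large $\omega$, since $n'\to n$. Hence so is $\tilde K$. At $\omega=0$, the second inequality in Eq.~(\ref{crit}) gives $\Delta>0$ for all $\vec k\neq0$, so $\tilde K$ has three negative eigenvalues there.

Each of these three eigenvalues must vanish at some $\omega>0$. The same argument at $-\vec k$ supplies three negative roots. As $\Delta$ has degree six in $\omega$, these exhaust its roots, counted with multiplicity. All roots are therefore real, and each of the three eigenvalues has exactly one positive zero, which is simple and obeys Eq.~(\ref{cross}). This proves (T) and (G), even where two modes have equal frequency.

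Condition (F) follows from Eq.~(\ref{Pi}). Finally, the strict inequalities (\ref{crit}) survive small changes of the frame and of $\tau$. This completes the classification.

\emph{A model of the class (\ref{L}) satisfies (T), (G) and (F) in some open set of frames if and only if it is the EH model, or it has the form (\ref{final}) with Eq.~(\ref{crit}) valid in some frame. For pure curvature-squared models with $\Delta\not\equiv(p^2)^2$, condition (F) may be omitted.}

The term $R^2$ corresponds to $S^{ab}\propto p^2\theta^{ab}$, for which $q$ is a negative multiple of $(p^2)^2$. It satisfies Eq.~(\ref{crit}). All nineteen Lorentz-violating components of $\tau$ can thus be switched on, within a finite range, without producing a ghost or a tachyon at any momentum.

Let us describe the spectrum of these models. One mode has $\omega=|\vec k|$ exactly. On the light cone, $q$ is the squared norm of the transverse traceless part of $S$, so it is nonnegative. Since $p^2+q$ is negative at $\omega=0$ and at large $\omega$, the other two modes obey $0<\omega_-\leq|\vec k|\leq\omega_+$. The upper one is massive. The lower one is the second graviton, with
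\begin{equation}
\omega_-=|\vec k|-\tfrac12\,q(1,\hat k)\,|\vec k|^3+O(|\vec k|^5).
\end{equation}
An analogous factorization into a quadratic and a quartic, with the same ordering of the sheets, was found by Reall for the characteristics of Horndeski theories \cite{reall}.

The transverse traceless part of $S(p)$ vanishes exactly when $p$ is a principal null direction of the Weyl part of $\tau$. A nonzero Weyl tensor has at most four such directions. A nonzero Weyl part therefore gives birefringence, with spacelike momenta on the lower branch. The additional requirement $p^2\geq0$ of Ref.~\cite{hb} removes this part.

In its absence, $\tau^{abcd}R_{abcd}$ is a contraction of the Einstein tensor, so that $S=\mathcal Es$ for a constant symmetric tensor $s_{ab}$. Regarding $s$ as a linear map, Eq.~(\ref{E}) gives
\begin{equation}
\Delta=(p^2)^2(1+Q),\qquad Q=s\,\mathcal Es=p^2\,{\rm tr}\,z-2\,p\cdot zp,\qquad z=s^2-({\rm tr}\,s)\,s. \label{Q}
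\end{equation}
LV survives even here, and a single background vector suffices. Take $s_{ab}=\sqrt\gamma\,(\eta_{ab}+\epsilon\,b_ab_b)$, with $b=(1,\vec0)$ and $\gamma>0$. Both gravitons have $p^2=0$, and the third mode obeys
\begin{equation}
\omega^2=\left(1+\tfrac23\epsilon\right)\vec k^{\,2}+\frac1{6\gamma}.
\end{equation}
Equation (\ref{crit}) holds for $\epsilon>-3/2$. For $\epsilon>0$ all on-shell momenta also have $p^2\geq0$, so this model meets both the stability and the unitarity condition of Ref.~\cite{hb}. Its massive mode is superluminal at large momentum, in keeping with the tension between stability and causality described in Ref.~\cite{lehnert}.

Suppose, finally, that a model of the form (\ref{final}) obeying Eq.~(\ref{crit}) is consistent in every frame. By Eq.~(\ref{LI}), $q=-(p^2)^2/m^2$ with $m$ finite. The Weyl part of $\tau$ then vanishes, and Eq.~(\ref{Q}) shows that $z$ is $-1/(2m^2)$ times the identity. The map $Y=s-\frac12{\rm tr}\,s$ therefore satisfies
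\begin{equation}
Y^2=\lambda\,\mathbf 1,\qquad ({\rm tr}\,Y)^2=4\lambda+\frac2{m^2}
\end{equation}
for some real $\lambda$. A negative $\lambda$ is impossible, since $Yx\cdot Yx=\lambda x^2$ would reverse the Lorentzian signature. If $\lambda=0$, then ${\rm tr}\,Y=0$, contradicting the second equation. For $\lambda>0$, the map $Y$ is diagonalizable with eigenvalues $\pm\sqrt\lambda$, and $|{\rm tr}\,Y|>2\sqrt\lambda$ forces all four to be equal. Thus $s_{ab}\propto\eta_{ab}$.

\emph{The only models of the class (\ref{L}) that satisfy (T), (G) and (F) in every frame are the EH model and $R+R^2$ gravity with a nontachyonic scalar.}

\section{Discussion and Conclusions \label{concl}}

We have extended the analysis of Ref.~\cite{hb} from one operator to all gauge-invariant quadratic terms of finite order. The obstruction to a better propagator lies in the signature of the EH operator, and it does not depend on Lorentz symmetry. The DeWitt form has one negative direction, so there is room for one massive mode. In an open set of frames, and with a propagator no worse than Einstein's, this removes every CPT-odd term and every term with more than four derivatives. The 189 four-derivative coefficients are reduced to the twenty components of $\tau$.

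Neither of the two assumptions behind the classification can be dropped. The operator $\mathcal O=(1+\vec k^{\,2}/M^2)\,\mathcal E$ obeys (T), (G) and (F) in one frame and is not of the form (\ref{final}). Like the model of Ref.~\cite{deruelle}, it relies on a preferred foliation. For such models only our first result applies, and it does not forbid a faster falloff in the spatial momentum.

As for (F), let $W_{cdef}$ be the linearized Weyl tensor. The substitution $h_{ab}\to h_{ab}+\eta_{ab}\,t^{cdef}W_{cdef}$, with constant $t$, leaves $W$ unchanged and so has a local inverse. It turns the EH Lagrangian into a six-derivative one that is consistent in every frame. Without (F), we have established the mode count, the bound (\ref{UV}) and the dispersion relations (\ref{sextic}) and (\ref{LI}). We have not decided whether every consistent model can then be brought to the form (\ref{final}) by a local redefinition.

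Our conditions are imposed at all momenta, so they do not exclude effective theories whose ghosts lie above a cutoff. This is why there is no conflict with Ref.~\cite{dias}, where the residues of the timelike Chern-Simons model are positive only below a maximal energy. Conversely, in a model of the class (\ref{L}), dispersion of gravitational waves without a third mode implies that (T) or (G) fails somewhere in every open set of frames.

Lastly, all these statements concern the quadratic Lagrangian of the metric. Propagating Nambu-Goldstone or massive modes that mix with $h_{ab}$ would enlarge the wave operator and change the count. Whether the models (\ref{final}) admit a consistent nonlinear completion, with $\tau$ arising from spontaneous symmetry breaking, remains open.

\end{document}
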